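\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Extending a Drawing of a Disconnected Subgraph: Tight Bounds for Sublinear Star Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Extending a Drawing of a Disconnected Subgraph}
\institute{}
\maketitle

\begin{abstract}
Let $G$ be a plane graph and let $\Gamma_H$ be a straight-line drawing, in general position, of a subgraph $H$. For connected $H$, Mchedlidze and Urhausen bounded the number of bends needed to extend $\Gamma_H$ in terms of the size and the star complexity $\beta$ of its faces. We remove the connectivity assumption. If every face has at most $n$ vertices and $\beta=o(n)$, then $5n+o(n)$ bends per edge suffice when $H$ is induced, and $7.5n+o(n)$ suffice in general. We prove that both constants are optimal. For sublinear star complexity, this replaces the constant $72$ of Chan et al.\ by its exact value. For unrestricted star complexity, we show that the two constants lie in $[5,6]$ and $[7.5,12]$.
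\end{abstract}

\section{Introduction}

An instance of the drawing extension problem consists of a plane graph $G$, a subgraph $H$, and a planar straight-line drawing $\Gamma_H$ of $H$. The task is to draw the rest of $G$ with polyline edges, respecting the embedding and leaving $\Gamma_H$ untouched. We ask how many bends per edge this takes in the worst case.

When $H$ has all the vertices and no edges, Pach and Wenger~\cite{pw} showed that a linear number of bends is sufficient and sometimes necessary. Their upper bound was lowered to $3|V(G)|+2$ by Badent et al.~\cite{badent} and to $2.5|V(G)|+1$ by Schaefer~\cite{schaefer}. For arbitrary $H$, Chan et al.~\cite{chan} proved the bound $72|V(H)|$. Mchedlidze and Urhausen~\cite{mu} introduced the star complexity $\beta$, which counts the bends needed to reach the boundary of a face from a central point. They showed that $\min\{h/2,\beta+\log_2h+1\}$ bends suffice if $H$ is induced and connected, where $h$ is the largest face size, and that about twice as many suffice if $H$ is only connected. For disconnected $H$, they asked for a constant smaller than $72$ and a matching lower bound.

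We answer this question for sublinear star complexity. Let $n\le|V(H)|$ be the largest number of vertices on a face of $\Gamma_H$. We show that
\[
5n+O\bigl(n^{11/12}(\beta+1)^{1/12}\bigr)
\qquad\text{and}\qquad
\tfrac{15}{2}n+O\bigl(n^{11/12}(\beta+1)^{1/12}\bigr)
\]
bends per edge suffice for induced and for arbitrary subgraphs, respectively. We also construct forests $H$ with $\beta=o(n)$ that force $5n-o(n)$ and $\frac{15}{2}n-o(n)$ bends (Theorem~\ref{th:main}). In particular, the constant $72$ cannot be lowered below $7.5$. When $\beta$ is linear in $n$ our bounds do not match: there we prove the upper bounds $6n+O(1)$ and $12n+O(1)$ (Theorem~\ref{th:uniform}).

Our upper bounds build on several known ideas. We contract the boundary components of a face, as Chan et al.~\cite{chan} do, and we draw graphs along a spine, as in~\cite{badent,pw}. We superimpose two graphs by drawing one horizontally and the other vertically. This idea comes from simultaneous embedding~\cite{ek}; see Matou\v{s}ek et al.~\cite{mstw} and Frati et al.~\cite{fhk} for related bounds on crossings. Our decompositions along short paths follow the approach of Lipton and Tarjan~\cite{lt}. The exact constants come from working on a cylinder and balancing the crossings over its meridians.

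Deciding whether an extension without bends exists is a separate question. It is NP-hard when the embedding may be chosen~\cite{patrignani}, even for biconnected $H$~\cite{andreola}.

\medskip
\noindent{\bf Contribution and Outline.}
Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:doors} reduces counting bends to counting crossings with an auxiliary graph that has about $n$ edges. Section~\ref{sec:cylinder} bounds these crossings from above (Theorems~\ref{th:upper} and~\ref{th:uniform}), and Section~\ref{sec:lower} bounds them from below (Theorem~\ref{th:crossings}). Section~\ref{sec:main} turns the lower bound into a drawing and states the main result (Theorem~\ref{th:main}). Four auxiliary lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Geometric Terms.}
We assume throughout that no three vertices of $\Gamma_H$ are collinear. Faces are open sets. A corner of a face is \emph{reflex} if its angle exceeds $\pi$, so each vertex has at most one reflex corner. The \emph{holes} of a face $F$ are the components of its complement on the sphere. Contracting each hole to a point gives a sphere again.

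The \emph{star complexity} of $F$ is the least $\beta$ for which some point of $F$, its \emph{center}, is joined to every point of $F$ by a polyline in $F$ with at most $\beta$ bends. If $F$ is bounded by a simple polygon, this exceeds the (outer) star complexity of~\cite{mu} by at most a constant. For an instance, $n$ and $\beta$ denote the maximum number of vertices and the maximum star complexity of a face of $\Gamma_H$. A triangulation shows that $\beta=O(n)$.

\paragraph{Graphs and Extensions.}
Vertices of $G$ outside $H$ are \emph{free}. The graph $G$ is simple, but auxiliary graphs may have loops and parallel edges. Each edge has two \emph{ends}, and the \emph{rotation} of a vertex is the cyclic order of its ends.

For upper bounds we treat each face $F$ separately. We may assume that $F$ is bounded, since adding a large triangle around the instance changes $n$ and $\beta$ by at most a constant. Let $G_F$ be the plane graph formed by the contracted holes and by the vertices and edges of $G$ embedded in $F$. We make $G_F$ connected by adding paths of length two through new free vertices. This keeps $H$ induced if it was, and the embedding of $G_F$ is then determined by its rotations.

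We use the following standard fact. Let a graph be embedded in a disk, and place its boundary vertices in the same cyclic order on a convex polygon. Then the rest can be drawn inside the polygon with $O(1)$ bends per edge. To see this, subdivide the edges, triangulate without creating chords, and apply Tutte's theorem~\cite{tutte}.

\section{From bends to crossings}\label{sec:doors}

We divide $F$ into convex \emph{rooms} by a sequence of \emph{cuts}. A cut is a segment whose relative interior lies in $F$ and avoids all earlier cuts. On each cut we then choose a \emph{door}, which is a short open subsegment containing no endpoint of any cut.

A cut without its door has two parts, and each touches the holes and earlier cuts in at most one point. Hence deleting all doors leaves the holes with trees attached, and possibly some separate trees. We contract each of these components to a vertex and regard the doors as edges. The result is a connected plane graph $T$, the \emph{door graph}, whose faces are the rooms.

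There is one special convention. At an isolated vertex of $H$ we will use two opposite cuts on which no other cut ends. We count their two doors as a single edge of $T$, with the isolated vertex as a \emph{marked point} on it.

\begin{lemma}\label{lem:doors}
Let $p\ge1$ be an integer and let $s=p^2(\beta+1)$. The cuts can be chosen so that $T$ has at most $n+O(s)$ edges and its dual has diameter $O(n/p+s)$. Without the condition on the diameter, $n$ edges suffice. In both cases, two cuts are collinear only if they start at the same isolated vertex or isolated edge of $H$.
\end{lemma}

Every end of $G_F$ at a hole starts in a prescribed corner of $F$. We assign all ends of a corner to one room incident to that corner. This gives each hole a \emph{joint rotation} of its ends in $T$ and in $G_F$. An \emph{overlay} consists of planar drawings of $T$ and $G_F$ on the sphere that agree on the holes, realize all rotations and joint rotations, and otherwise meet only in finitely many crossings.

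\begin{lemma}\label{lem:realize}
Choose the cuts as in Lemma~\ref{lem:doors}. Suppose that in some overlay each edge of $G_F$ crosses each edge of $T$ only $O(1)$ times and has at most $c$ crossings in total. Then the part of $G$ in $F$ can be drawn with $c+O(1)$ bends per edge.
\end{lemma}

\section{Overlays on a cylinder}\label{sec:cylinder}

We will draw $T$ on a cylinder so that each relevant meridian has about $2.5n$ crossings, half of them in its lower part and half in its upper part. An edge of $G_F$ will follow at most two whole meridians and two such parts.

\subsection{Spines}

\begin{lemma}\label{lem:spine}
Let the vertices of a connected plane graph with at least one edge be colored red and blue. Some simple closed curve, the \emph{spine}, separates the colors, crosses every bichromatic edge once, and crosses every other edge twice.
\end{lemma}
\begin{proof}
Subdivide each monochromatic edge by a vertex of the other color. Small circles around the red vertices now cross every edge once. As long as there are several curves, two of them visit a common face, because the dual is connected. Within that face we can join two different curves by a thin strip and so merge them. The final curve still crosses every edge once, and hence separates the colors.\qed
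\end{proof}

We can also put a vertex on the spine. To \emph{divide} it, split its rotation at two positions into a red and a blue interval. The positions may coincide, in which case one interval is empty. Replace the vertex by a red and a blue vertex joined by an edge, apply Lemma~\ref{lem:spine}, and contract this edge into its crossing with the spine. The number of crossings of an edge is then determined by the colors of its ends.

To \emph{stretch} the spine, widen it into a strip. Each crossing becomes a segment across the strip, called a \emph{rung}. A divided vertex also gives such a segment, and may be placed anywhere on it. Its red ends run beside the segment to the red border of the strip, and its blue ends run to the blue border.

\subsection{Pieces and plans}

\begin{lemma}\label{lem:pieces}
Let $T$ have at most $m$ edges and dual diameter at most $D$, and let $1\le q\le m$. There are $O(q)$ vertices called \emph{roots}, $O(q(D+1))$ edges called \emph{external}, and $O(q)$ closed disks called \emph{pieces}, with the following properties.
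\begin{enumerate}
\item Each piece contains one root, which is on its boundary. Pieces are disjoint apart from shared roots. All other vertices and all marked points lie inside pieces.
\item Each non-external edge lies in a piece. Each external edge meets the pieces in exactly two \emph{stubs}, one at each end.
\item The part of $T$ in a piece is connected and has $O(m/q)$ ends.
\end{enumerate}
\end{lemma}

Let $M\subset\R/\Z$ be finite, and let each vertex and marked point $v$ have an \emph{angle} $x(v)\notin M$. For each piece, fix a direction around $\R/\Z$. A \emph{plan} for a piece $P$ consists of an \emph{offset} $a$, distinct from the points of $M$ and from all angles, and of an arc between $x(v)$ and $a$ for each vertex $v$ of $P$. For the root, this must be the arc from its angle to $a$ in the fixed direction. For the other vertices, either arc is allowed. The \emph{load} of $P$ at $x\in M$ is the number of ends in $P$ whose vertex has an arc containing $x$. We write $e(P)$ for the number of ends in $P$.

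\begin{lemma}\label{lem:plans}
Any set of pieces with at most $m+O(m/q)$ ends in total has plans whose total load at every $x\in M$ is at most $m/4+O(mq^{-1/3})$.
\end{lemma}
\begin{proof}
We first find for each $P$ a random plan with expected load at most $e(P)/4$ at every $x\in M$. By the minimax theorem, it suffices to find for each probability measure $\nu$ on $M$ a plan whose load has $\nu$-average at most $e(P)/4$. This average is the sum, over all ends, of the measures of their arcs.

Spread each atom of $\nu$ uniformly over a tiny interval. Let $a_0$ immediately follow the angle of the root in the fixed direction. Choose $a_1$ so that both arcs between $a_0$ and $a_1$ have measure $1/2$. For either offset, give each non-root vertex its arc of smaller measure. The two arcs that a vertex receives have total measure $1/2$. This includes the root, whose arcs have measures $0$ and $1/2$. So one of the two plans has average at most $e(P)/4$. If its offset lies in a tiny interval, then the average is an affine function of the offset there, and we move the offset to the better endpoint.

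Now choose the plans independently, and view $M$ as a subset of $[0,1)$. The load of $P$ is a difference $f_P-g_P$ of nondecreasing functions with values in $[0,2e(P)]$. The sum $f=\sum_Pf_P$ has variance $O(m^2/q)$ at each point. Divide $M$ into $O(q^{1/3})$ runs, on each of which the mean of $f$ varies by at most $mq^{-1/3}$. By Chebyshev's inequality, with probability greater than $1/2$ the function $f$ is within $O(mq^{-1/3})$ of its mean at the first and last point of every run. By monotonicity, this then holds on all of $M$. The same is true for $\sum_Pg_P$, so some outcome satisfies both estimates.\qed
\end{proof}

\subsection{The construction}

\begin{theorem}\label{th:upper}
Let $0<\eps\le1$ and $\eta=\eps n+\eps^{-11}(\beta+1)$. Every instance has an extension with $\frac{15}{2}n+O(\eta)$ bends per edge. If $H$ is induced, then $5n+O(\eta)$ bends suffice.
\end{theorem}
\begin{proof}
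Apply Lemma~\ref{lem:doors} with $p=\lceil\eps^{-4}\rceil$ and Lemma~\ref{lem:pieces} with $q=\lceil\eps^{-3}\rceil$. We can take $m=n+O(\eta)$. There are $O(\eta)$ external edges, and $mq^{-1/3}=O(\eta)$.

List the pieces root by root, following the rotation at each root. Split the list into \emph{lower} and \emph{upper} pieces, each part having at most $m+O(m/q)$ ends. At most one root $u^*$ has pieces of both kinds. Split the joint rotation of each root into a lower and an upper interval containing the respective pieces. Except at $u^*$, we take one interval to be empty.

\smallskip\noindent\emph{Step 1: the spine of $G_F$.}
Color the free vertices red and divide all holes. In the general case, the ends in lower intervals or at non-root holes of lower pieces are red, and all other ends at holes are blue. In the induced case, all ends at holes are blue. Here a root is divided at that one of its splitting positions which faces down when its lower interval is on the left.

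Map the spine to the equator of the cylinder $(\R/\Z)\times\R$, with the red side down, and stretch it to the heights $[-6,6]$. This gives an angle $x(v)$ to each hole. Give new angles to the remaining vertices of $T$. We may assume that angle $0$ is used by $u^*$, if it exists, and by nothing else. Let $\delta>0$ be much smaller than all gaps between these angles, the angles of the rungs, and $0$. Let $M$ consist of the angles of the rungs and all angles $x(v)\pm\delta$.

Apply Lemma~\ref{lem:plans} to the upper pieces with the positive direction, and to the lower pieces with the negative direction.

\smallskip\noindent\emph{Step 2: drawing $T$ in the $(t,y)$-plane.}
Every vertex and marked point $v$ will have abscissa congruent to $x(v)$ modulo $1$.

First contract the pieces into their roots. Divide the roots, with the lower ends red. Make the spine vertical with the red side on the left, stretch it to $|t|\le4$, and draw everything else in $4\le|t|\le5$. Place $u^*$ at $t=0$, the other roots of lower pieces in $-1<t<0$, and the other roots of upper pieces in $0<t<1$. Reserve for each piece a thin triangle with its apex at the root and its base on $t=-4$ (lower) or $t=4$ (upper). The triangles follow the rotations, are disjoint apart from the roots, and contain exactly the stubs of their pieces.

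Now restore an upper piece $P$ inside its triangle. Lower pieces are symmetric. Let its root $u$ have abscissa $t_u$, and lift its offset to $a\in(t_u,t_u+1)$. Join the stubs to a new vertex $z$ outside $P$, and add an edge $uz$ outside $P$. Color $u$ red and $z$ blue. Divide every other vertex $v$ of $P$. All its ends are red if its arc runs from $a$ to $x(v)$ in the positive direction, and all are blue otherwise.

The spine of this graph crosses $uz$ once. Open the sphere along $uz$ and stretch the spine to $a\le t\le a+1$. Put each divided vertex at its required abscissa. Every edge and stub has a rung, so marked points can be put at their required abscissae too. The parts on either side of the spine fit into arbitrarily narrow zones next to $t=a$ and $t=a+1$. The only exceptions are the edges to $u$, which continue straight to the apex, and the stubs, which continue straight to the base. We make the zones avoid all abscissae in $M+\Z$.

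For $x\in M$, the vertical lines $t\in x+\Z$ together meet each rung of $P$ once. They meet the horizontal stretch of an end exactly when $x$ lies in its arc. The non-external edges of $P$ have at most $e(P)$ rungs, and each external edge is met $O(1)$ times. Hence the lines with $t>0$ have at most
\begin{equation}\label{eq:half}
m+\tfrac14m+O(\eta)=\tfrac54n+O(\eta)
\end{equation}
crossings with $T$ in total. The same holds for the lines with $t<0$.

\smallskip\noindent\emph{Step 3: the overlay.}
Compress the drawing of $T$ to $|y|<1/2$ and wrap it around the cylinder by
\[
(t,y)\mapsto(t\bmod1,\ t+y).
\]
This map is injective and preserves orientation. Going upwards, the meridian at angle $x$ passes through the lines $t\in x+\Z$ in increasing order.

It remains to connect the ends of $G_F$ to the holes. At a root $u$, each end starts in its prescribed corner of $T$. It runs to the meridian $x(u)-\delta$ if it is in the lower interval, and to $x(u)+\delta$ otherwise. This needs no crossing, because every edge of $T$ leaves $u$ monotonically in $t$ for a distance of at least $1$. At any other hole $v$, the ends turn around $v$ into the order required by Step~1 and move to $x(v)+\delta$ within the triangle of their piece. They cross each edge of that piece $O(1)$ times, which gives $O(m/q)$ crossings.

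From there, red ends descend and blue ends ascend along their meridians, side by side. They arrive at the borders of the strip in the order of Step~1, so we have an overlay. Each pair of edges crosses $O(1)$ times.

By~\eqref{eq:half}, a rung of $G_F$ has at most $\frac52n+O(\eta)$ crossings. In the general case, a red end descends only through lines with $t<0$, and a blue end ascends only through lines with $t>0$. An edge therefore has at most $2\cdot\frac52n+2\cdot\frac54n+O(\eta)$ crossings.

In the induced case, an edge between free vertices has two rungs and no other crossings. Every other edge is bichromatic, so it has one rung and one end on a meridian. Both kinds have at most $5n+O(\eta)$ crossings. Lemma~\ref{lem:realize} completes the proof.\qed
\end{proof}

Using a single piece gives a weaker bound that does not depend on $\beta$.

\begin{theorem}\label{th:uniform}
Every instance has an extension with $12n+O(1)$ bends per edge. If $H$ is induced, then $6n+O(1)$ bends suffice.
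\end{theorem}
\begin{proof}
Subdividing the edges outside $H$ reduces the first claim to the second. Take a door graph with $m\le n+O(1)$ edges and treat it as one upper piece, whose root has maximum degree $\Delta$. Let the offset immediately follow the root.

The other vertices have $2m-\Delta$ ends in total and at most $\Delta$ each. In order of abscissa, they can thus be split into a red prefix and a blue suffix with at most $m$ ends each. Every meridian that avoids the vertices and a tiny neighborhood of the offset then has at most $3m$ crossings.

Divide each non-root vertex at the same position of its joint rotation for both spines. Its ends in $G_F$ can then leave on the same side as its ends in $T$ and turn upwards at once. They have no crossings other than those of their meridian. An end at a marked point has $O(1)$ further crossings. So each edge has at most $6m+O(1)$ crossings.\qed
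\end{proof}

\section{Forcing crossings}\label{sec:lower}

We now construct a weighted plane graph $T$ and a plane graph $G_F$ that cannot be superimposed with few crossings. In Section~\ref{sec:main}, each edge of $T$ becomes a corridor with a number of turns proportional to its weight.

\subsection{Flowers and stacks}

Fix a large integer $r$. A \emph{petal} is an open disk bounded by a loop, and a \emph{flower} is a vertex with $r^3$ disjoint petals. A \emph{bed} of depth $i\ge1$ consists of $r$ disjoint flowers, one of each \emph{class} $1,\dots,r$. If $i>1$, each of their petals contains a bed of depth $i-1$. A \emph{stack} is a sequence of nested closed curves, called \emph{rings}. The region between two consecutive rings is a \emph{layer}.

The graph $T$ is a stack with a bed of depth $r$ in each layer. Each ring is a loop at a vertex of its own. The petals have levels $1,\dots,r$, and we call the innermost ones \emph{colors}. A point \emph{has color} $g$ if it lies in $g$. The rings share a total weight of $1/r$ equally, and so do the loops of each level. The \emph{length} $|Y|$ of a curve $Y$ is the total weight of its crossings with $T$.

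The graph $G_F$ consists of $r$ stacks side by side. We require the flower centers of class $j$ to lie inside the innermost ring of the $j$th stack, and the ring vertices of $T$ to lie outside all stacks. Each non-free vertex of $G_F$ is required to have a prescribed color, which is arbitrary unless stated below. There are two versions.

\smallskip\noindent\emph{General version.}
The rings are loops at distinct vertices. For every color, each layer contains a vertex of that color with many nested loops going once around the layer. The region between two consecutive loops at this vertex is a \emph{lens}, and it has two corners there. In each corner we attach a petal containing an isolated vertex of every color.

\smallskip\noindent\emph{Induced version.}
Each stack has one free vertex $o$. Each ring is a cycle of length two through $o$ and a vertex of its own, so each layer has two corners at $o$. For every color, the layer contains a vertex of that color joined to both corners. In addition, each corner holds a deep \emph{fan}. A fan of depth $0$ is just $o$. A fan of depth $i>0$ has, for every color, a vertex of that color joined to $o$ by two parallel edges that enclose a fan of depth $i-1$.

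\smallskip
The number of layers of $T$ will depend only on $r$. The numbers of layers and loops of $G_F$, and the depth of its fans, will depend only on $T$.

\begin{theorem}\label{th:crossings}
Superimpose $T$ and $G_F$ so that they respect their embeddings and the requirements above, and meet only in finitely many crossings. Then the maximum length $c$ of an edge of $G_F$ is at least $\frac{15}{2}-O(1/r)$ in the general version, and at least $5-O(1/r)$ in the induced version.
\end{theorem}

To treat both versions together, put $(\sigma,C)=(3,c)$ in the general version and $(\sigma,C)=(4,2c)$ in the induced version. We must show that $C\ge\frac52\sigma-O(1/r)$, so we assume $C\le10$. Each edge of $G_F$ then has at most $K$ crossings, where the integer $K$ depends only on $T$.

\subsection{Clean layers}

Consider a stack with disjoint rings, crossed by curves that are simple, pairwise disjoint and without endpoints within the stack. A \emph{block} is an annulus formed by consecutive layers. Inside a block, the curves consist of \emph{through arcs}, which join its two boundary rings, and \emph{returning arcs}. (In our applications, no closed curve lies within a single block.) A layer is \emph{clean} if it meets no returning arc of its block.

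\begin{lemma}\label{lem:clean}
For all integers $A\ge1$ and $B\ge4$ there is an $N$ with the following property. If a stack has $N$ layers and its rings are crossed at most $AN$ times in total, then it can be divided into at least $B$ blocks of equal size so that all but $3N/B$ layers are clean.
\end{lemma}

Remove from a block the disks cut off by its returning arcs. The through arcs divide the rest into cyclically ordered \emph{sectors}. Each sector is connected and avoids the curves, and each clean layer is covered by sectors and through arcs. In the universal cover of the block, the sectors are linearly ordered. A connected set in a lifted clean layer meets an interval of sectors, its \emph{range}.

\subsection{One stack of $G_F$}

Let $\gamma$ be a simple closed curve that meets every color. A \emph{band} is a pair of disjoint arcs of $\gamma$, its \emph{sides}, which together contain all points of $\gamma$ of some color. We call this the color of the band. A set \emph{meets} a band if it meets one of its sides. A family of bands is \emph{non-crossing} if all sides are disjoint and no two bands interleave along $\gamma$.

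\begin{lemma}\label{lem:arcs}
Each stack of $G_F$ contains a simple closed curve $\gamma$ that goes around the stack, meets every color, and has the following property. For every non-crossing family of bands there are arcs $X_1,X_2$ of $\gamma$ with
\[
|\gamma|+|X_1|+|X_2|\le C.
\]
In the general version, $X_1\cup X_2$ meets every band. In the induced version, $X_1$ meets all but at most three bands, and $X_2$ meets every color.
\end{lemma}
\begin{proof}
In the induced version, first pull the rings apart inside a small disk around $o$ that avoids $T$. Choose the number of layers by Lemma~\ref{lem:clean} with $A=4K$ and $B=4$, and take a layer that is clean with respect to $T$. Let $\gamma$ run through the sectors of its block, crossing each through arc once, and put $\ell=|\gamma|$.

A sector containing a vertex of color $g$ lies in $g$, so $\gamma$ meets every color. Choose a point of $\gamma$ in each sector, and label the lifted sectors by cumulative length along $\gamma$. An interval of labels then describes an arc of $\gamma$, which may be a point or all of $\gamma$.

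\smallskip\noindent\emph{General version.}
Fix a band $Q$, and consider the vertex of its color that carries nested loops in the clean layer. We let it have $4K+2$ such loops. They lift to arcs from one point, in a sector $p$, to one point in sector $p+\ell$.

A lifted through arc that misses two of these loops misses all loops between them. At most $2K$ lifted through arcs meet any of the loops. So two consecutive loops meet the same through arcs, and their common range contains that of their lens. Let the two petals of this lens have ranges $[a,b]\ni p$ and $[a',b'+\ell]\ni p+\ell$. Each of the two loops reaches both $a$ and $b'+\ell$, and the boundary of each petal traverses its range twice. Thus
\[
\ell+2(b'-a)\le c,\qquad 2(b-a)\le c,\qquad 2(b'+\ell-a')\le c.
\]
Put $U_Q=[a,b']$, which meets $Q$. Put $Z_Q=[a',b]$ if $a'\le b$, and $Z_Q=\{b\}$ otherwise. Then
\begin{equation}\label{eq:UZ}
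\ell+2|U_Q|\le c\qquad\text{and}\qquad \ell+|U_Q|+|Z_Q|\le c.
\end{equation}
Every color occurs in both petals. If a band misses $U_Q\cup Z_Q$, its color therefore occurs between $U_Q$ and $Z_Q$, and again between $Z_Q$ and $U_Q+\ell$. So such a band separates $U_Q$ from $Z_Q$.

If $U_Q\cup Z_Q$ meets every band for some $Q$, we are done by~\eqref{eq:UZ}. Otherwise, view the bands as disjoint chords of a disk, and so as the edges of the tree of its regions. For each $Q$, some other band separates $Z_Q$ from $Q$. Direct $Q$ towards the side containing $Z_Q$, and take a sink $R$ of the tree.

Let $Q$ be a band incident to $R$. Then $Z_Q$ lies behind another band $Q'$ incident to $R$. A band missed by $U_Q$ meets $Z_Q$ or separates it from $U_Q$, so it is $Q'$ or lies behind $Q'$. In the same way, the bands missed by $U_{Q'}$ lie in a branch at $R$ other than that of $Q'$. Hence $U_Q\cup U_{Q'}$ meets every band, and~\eqref{eq:UZ} gives $\ell+|U_Q|+|U_{Q'}|\le c$.

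\smallskip\noindent\emph{Induced version.}
Let $\gamma$ pass through the small disk at $o$, and open the block there. The two corners of the layer now have labels $0$ and $\ell$. We give the fans depth $K+1$.

For a fan at $0$, consider the largest label it reaches. This label has at most $K+1$ possible values. So some subfan of positive depth has the same largest label $b$ as all its immediate subfans. Take one of its pairs of parallel edges, ending in a sector $p\le b$. Since the enclosed fan reaches $b$, so does one of the two edges. Thus $2b-p\le c$. It follows that every color occurs in $Y=[2b-c,b]$, and $|Y|\le c-b$. Here and below, intervals are truncated to $[0,\ell]$.

If $2b\ge\ell$, take $X_1=X_2=Y$. The fan at $\ell$ gives a number $b'$ in the same way, measured from $\ell$, and the case $2b'\ge\ell$ is symmetric.

Otherwise, every color occurs in each of the disjoint intervals $[0,b]$ and $[\ell-b',\ell]$. Split $\gamma$ into two halves at $0$ and at a point between these intervals. Ignore the at most two bands containing a splitting point. Each remaining band has one side in each half, so the remaining bands are nested.

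The vertices joined to both corners show that every color occurs in $[\ell-c,c]$. If at most one band remains, take this interval as $X_2$ and a point as $X_1$. Otherwise, let $p\in[\ell-c,c]$ have the color of the remaining band nearest to $o$. By symmetry, assume that $p$ is in the first half. The other remaining bands have their first sides after $p$, and these sides meet $[0,b]$. So $X_1=[p,b]$ meets all remaining bands. With $X_2=Y$, the total length is at most $\ell+(b-p)+(c-b)\le2c$.\qed
\end{proof}

\subsection{Counting along $T$}

\begin{proof}[of Theorem~\ref{th:crossings}]
Let $\gamma_1,\dots,\gamma_r$ be the curves of Lemma~\ref{lem:arcs}. They bound disjoint disks, and the $j$th disk contains the flower centers of class $j$. We now reverse roles and consider the stack of $T$ as crossed by these curves.

Their total length is at most $10r$. If $T$ has $N$ layers, they therefore cross its rings at most $20r^2N$ times. We choose $N$ and the blocks by Lemma~\ref{lem:clean}, with $A=20r^2$ and $B=r^2$.

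A \emph{$j$-sector} is a sector inside $\gamma_j$. Its two sides are through arcs of $\gamma_j$, and every such arc is a side of exactly one $j$-sector. The $j$-sectors are disjoint connected subsets of a disk, so those pairs of sides that are bands form a non-crossing family. Apply Lemma~\ref{lem:arcs} to this family for each $j$.

Discard the blocks containing an endpoint of one of the $2r$ resulting arcs, or one of the at most $3r$ exceptional bands. These are $O(r)$ out of at least $r^2$ blocks. The clean layers in the other blocks are \emph{good}. They form a fraction $1-O(1/r)$ of all layers.

The \emph{multiplicity} of a through arc of $\gamma_j$ is one plus the number of its arcs $X_1,X_2$ that contain it. The \emph{cost} of a petal in a good layer is the number of crossings of its loop with through arcs, counted with multiplicity. By Lemma~\ref{lem:arcs},
\begin{equation}\label{eq:budget}
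\sum_P\operatorname{weight}(P)\operatorname{cost}(P)\le rC,
\end{equation}
where the sum is over the petals in good layers.

Lift the bed of a good layer to the universal cover of its block, and measure distances between sectors by total multiplicity. Let $\lambda(P)$ be the length of the range of a petal $P$ in this sense. Clearly $\operatorname{cost}(P)\ge2\lambda(P)$.

\smallskip\noindent\emph{Ranges are long.}
Let the \emph{width} of a $j$-sector be the sum of the multiplicities of its sides. It is at least $2$. Each petal $P$ contains a color $g$, and $\gamma_j$ meets $g$, so the range of $P$ includes a $j$-sector.

If it includes only one, we call $j$ \emph{single} for $P$. The sides of this sector then form a band of color $g$, so its width is at least $\sigma$. If the range includes several $j$-sectors, their total width is at least $\sigma+1$. For $\sigma=3$ this is clear, and for $\sigma=4$ it holds because $X_2$ meets $g$. If $s$ classes are single, we get
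\[
\lambda(P)\ge\sigma r+(r-s)-O(1),
\]
where the last term accounts for the two extreme sectors.

\smallskip\noindent\emph{Centers are far from the ends of the range.}
Suppose that $P$ is not of the last level. The center of its flower of class $j$ lies in a $j$-sector. Let $\rho_j$ be its distance to the nearer end of the range of $P$.

If two centers use the same end, the width of the nearer sector contributes to the distance of the farther one. This width is at least $2$, and at least $\sigma$ if both classes are single. Extreme sectors cause a total loss of $O(r)$. Among any $k$ centers, at least $k^2/4-k/2$ pairs use the same end. Hence
\[
\sum_j\rho_j\ge\frac{r^2}{2}+(\sigma-2)\frac{s^2}{4}-O(r).
\]
Using $s^2/(2r)\ge r/2-(r-s)$ and $\sigma\le4$, we obtain
\begin{equation}\label{eq:key}
2\lambda(P)+\frac2r\sum_j\rho_j\ \ge\ \tfrac52\sigma r+(4-\sigma)(r-s)-O(1)\ \ge\ \tfrac52\sigma r-O(1).
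\end{equation}

\smallskip\noindent\emph{Most petals pay for this distance.}
Let $P'$ be a petal of the flower of class $j$ in $P$. Let $\rho'$ be the distance from the center to the nearer end of the range of $P'$. Ranges are nested, so $\rho'\ge\rho_j-(\lambda(P)-\lambda(P'))$. We claim that, among the petals of this flower with a given range, all but two satisfy
\begin{equation}\label{eq:petal}
\operatorname{cost}(P')\ge2\lambda(P')+2\rho'-O(1).
\end{equation}

Assume $\rho'>0$, and let $\alpha,\alpha'$ be the first and last through arc within the range. Follow each end of each of these loops until it first meets $\alpha\cup\alpha'$. By planarity, the ends that reach $\alpha$ are consecutive around the center. The two ends of a petal are consecutive as well, so at most two petals have one end of each kind. Every other loop runs from the center to one extreme arc, then to the other, back to the first, and back to the center. This proves~\eqref{eq:petal}.

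\smallskip\noindent\emph{Summation.}
Put $\phi(P)=\min\{\lambda(P),5r\}$. We claim that
\begin{equation}\label{eq:step}
\operatorname{avg}\operatorname{cost}(P')\ge\tfrac52\sigma r-O(1)-4\bigl(\phi(P)-\operatorname{avg}\phi(P')\bigr),
\end{equation}
where the averages are over the petals $P'$ of the next level inside $P$.

If $\lambda(P)>5r$, this follows from $\operatorname{cost}(P')\ge2\phi(P')$ and $\frac52\sigma\le10$. Otherwise, there are $O(r^2)$ possible ranges. Of the $r^3$ petals of each flower, only a fraction $O(1/r)$ then violate~\eqref{eq:petal}, each by $O(r)$. So~\eqref{eq:step} follows from~\eqref{eq:key} and~\eqref{eq:petal}.

Average~\eqref{eq:step} over each level, and sum over the levels $2,\dots,r$ with their weights $1/r$. The terms with $\phi$ telescope to at most $20$. Thus the left side of~\eqref{eq:budget} is at least $(1-O(1/r))(\frac52\sigma r-O(1))$. This gives $C\ge\frac52\sigma-O(1/r)$.\qed
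\end{proof}

\section{Drawing extensions of arbitrary subgraphs}\label{sec:main}

\begin{theorem}\label{th:main}
Let $\Gamma_H$ be in general position, and let each of its faces have at most $n$ vertices and star complexity at most $\beta$. Then $(G,\Gamma_H)$ has an extension with
\[
\kappa n+O\bigl(n^{11/12}(\beta+1)^{1/12}\bigr)
\]
bends per edge, where $\kappa=5$ if $H$ is induced and $\kappa=\frac{15}{2}$ in general.

Both constants are optimal. In either case and for every $\eps>0$, there are arbitrarily large instances in which $H$ is a forest on $n$ vertices, $\beta\le\eps n$, and every extension has an edge with at least $(\kappa-\eps)n$ bends.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{th:upper} with $\eps=\min\{1,((\beta+1)/n)^{1/12}\}$.

For the lower bound we use spirals. For $k\ge1$ and a small constant $\tau>0$, consider the path with vertices
\[
z_i=(1+i\tau/k)\bigl(\cos(i\pi/2),\ \sin(i\pi/2)\bigr),\qquad 0\le i\le k+5.
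\]
For $0\le i\le k$, let $s_i$ join the midpoints of $z_iz_{i+1}$ and $z_{i+4}z_{i+5}$. These segments are cross-sections of a thin \emph{corridor}, which leads from $s_0$ at the central chamber to $s_k$ on the outside. The part between $s_i$ and $s_{i+1}$ is a thin L-shaped hexagon in which no segment joins $s_i$ to $s_{i+1}$. So each traversal of the corridor contains at least $k$ bends, and $k+O(1)$ bends suffice for one. These properties survive a small perturbation into general position.

Take $T$ and $G_F$ from Section~\ref{sec:lower}, and let $L$ be large. Represent each loop of weight $w$ by a spiral with $k=\lceil Lw\rceil$. Place the spirals of each vertex of $T$ side by side, and join their outer ends into a tree. Draw the contents of each loop, scaled down, in the chamber of its spiral.

Represent each non-free vertex of $G_F$ by a small path in the chamber of its color. Attach its ends, in rotation order, to pairwise non-adjacent vertices on one side of this path. The trees and paths form $\Gamma_H$. Together with the edges and free vertices of $G_F$, they form a simple plane graph $G$, in which the trees lie in the required faces of $G_F$. In the induced version, $H$ is induced.

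We have $n=(1+1/r)L+O_r(1)$. Every point of the unique face is reached from outside through corridors of rings and at most one corridor of each level. Hence $\beta\le2L/r+O_r(1)$.

Consider any extension. Within a corridor, its components are arcs, and stars centered at free vertices. Components that touch only one end of the corridor can be avoided by a curve from wall to wall. So there is such a curve that crosses each traversing arc once, each arm of a star at most once, and nothing else. Use these curves as the loops of $T$, and contract the components of $H$.

By Theorem~\ref{th:crossings}, some edge has length at least $\kappa-O(1/r)$. At most one of its crossings, of weight at most $1/r$, does not belong to a traversal. This edge therefore has at least $(\kappa-O(1/r))L$ bends. Choose first $r$ and then $L$ sufficiently large.\qed
\end{proof}

The graph $G$ in this construction can be made connected by adding paths through new free vertices. This preserves the lower bound.

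\section{Conclusion}

For drawings of sublinear star complexity, the worst-case number of bends per edge is $5n+o(n)$ for induced subgraphs and $7.5n+o(n)$ for arbitrary subgraphs.

We have not determined the constants when $\beta$ is linear in $n$. The lower bounds remain valid, but the external edges of Lemma~\ref{lem:pieces} are no longer negligible, and it is open whether $5$ and $7.5$ are still the right values. It would also be desirable to remove the assumption of general position, which we use only to control the cuts at leaves of $H$.

\appendix
\section*{Appendix}

\subsection*{Proofs of Section~\ref{sec:doors}}

\begin{proof}[of Lemma~\ref{lem:doors}]
Triangulate $F$ using its vertices. For each hole and each midpoint of a diagonal, fix a polyline through $F$ that reaches it from the center $o$ with the fewest segments. Each has $O(\beta+1)$ segments. If the $i$th segment of one meets the $j$th segment of another in $F$, then $|i-j|\le1$, since otherwise one of them could be shortened. So any two of these polylines have $O(\beta+1)$ intersecting pairs of segments.

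Put a \emph{token} in every reflex corner and next to every isolated vertex. The tokens are very close to their vertices and avoid all polylines and diagonals. There are at most $n$ of them, and each triangle contains at most three. For a triangle $\Delta$, let $S_\Delta$ consist of its diagonals and of the polylines to their midpoints and to the holes of its vertices.

We claim that for every set $Z$ of at least six tokens there is a triangle $\Delta$ such that no component of $F\setminus S_\Delta$ contains a majority of $Z$. Suppose that each $\Delta$ leaves such a component $C_\Delta$. It lies outside $\Delta$. After contracting the holes, each diagonal $d$ forms a closed curve with the polylines to its holes. Let $w_d$ be the $\Z_2$-valued function on the complement of this curve that changes across it, counting overlaps modulo $2$, and that vanishes on a majority of $Z$. It vanishes on $C_\Delta$ for both triangles $\Delta$ at $d$.

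In the sum of the $w_d$ over the diagonals of $\Delta$, the polylines cancel. This sum thus changes exactly across the boundary of $\Delta$, and it vanishes on $C_\Delta$. So it is the indicator function of $\Delta$. Summing over all triangles counts each diagonal twice and gives $0=1$. This proves the claim.

Start with $S=\{o\}$. While a component of $F\setminus S$ has more than $n/p+6$ tokens, add the set $S_\Delta$ given by the claim for these tokens. The split components whose token counts lie in one dyadic interval have disjoint token sets. Hence there are $O(p)$ steps. The final set $S$ has $O(s)$ vertices and edges, and $S\cap F$ is connected.

Let $W$ be a thin, generic polygonal neighborhood of $S$ within $F$, with $O(s)$ vertices. Triangulate $W$, and use the $O(s)$ edges of this triangulation that lie in $F$ as the first cuts. Next, from each reflex corner of $F\setminus W$, shoot a cut that divides it into two angles of at most $\pi$. The cut ends where it first meets a hole or an earlier cut. Its direction is generic, except at a leaf of $H$, where it continues the edge. Finally, shoot two opposite cuts from each remaining isolated vertex, all parallel to one generic direction.

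The rooms are convex, and $T$ has $n+O(s)$ edges. General position gives the statement on collinear cuts. If we omit $W$, then $T$ has at most $n$ edges.

Each component of $F\setminus W$ contains $O(n/p+s)$ cuts, and so $O(n/p+s)$ rooms. A dual path that leaves this component enters $W$. The $O(s)$ triangles of $W$ are connected in the dual. This proves the bound on the diameter.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:realize}]
Undoing the contractions turns the overlay into a drawing of $G$ in $F$ by curves that cross cuts only at doors. Call the part of an edge between two consecutive crossings a \emph{chord}. If a chord returns to the same door, push the disk that it cuts off through the door, together with its contents. This only removes crossings, so we may assume that no such chord exists. Call a chord \emph{flat} if its two doors are collinear.

Draw all non-flat chords as segments. They do not cross, and they divide the rooms into convex regions. In each region, use the fact from Section~\ref{sec:prelim} to draw everything other than the flat chords and what they cut off. This costs $O(1)$ bends for the first and last part of each edge.

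Now process the flat chords from the outermost inwards. Draw each as three sides of a trapezoid over the segment between its endpoints, thin enough to avoid what has been drawn. Treat the inside of the trapezoid as a new convex region. If the adjacent part of the edge is a non-flat chord, let the short side of the trapezoid continue that chord. Otherwise, make it perpendicular to the door.

Apart from $O(1)$ bends per edge, each crossing accounts for one bend, or for two if it lies between two flat chords. It remains to show that each edge has $O(1)$ crossings of the latter kind.

At such a crossing, the edge passes through collinear doors $d,d',d$ in this order. The two chords and a part of $d$ bound a disk that meets no other door. In one of its two directions, the edge continues into this disk. There it alternates between $d$ and $d'$, always turning the same way, because no chord returns to the same door. Leaving the disk would require crossing $d$ the opposite way. So the edge ends without meeting any other door. All such crossings of an edge therefore lie on at most four doors, two for each of its ends, and each door is crossed $O(1)$ times.\qed
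\end{proof}

\subsection*{Proofs of Section~\ref{sec:cylinder}}

\begin{proof}[of Lemma~\ref{lem:pieces}]
Take a breadth-first tree of the dual from a face $f$. The edges of $T$ that are not dual to it form a spanning tree $S$. Hang $S$ from a vertex of $f$, and walk around $S$ from a corner of $f$ at this vertex. This lists all ends. The edges outside $S$ span non-crossing intervals of the list. Each gap of the list is spanned by at most $D$ of them, namely by those dual to the breadth-first path from its face to $f$.

Process $S$ from the bottom up. Whenever the remaining subtree of a vertex carries more than $m/q$ ends, make this vertex a root and detach the subtree. Make the top vertex a root as well. This gives at most $2q+1$ roots.

An \emph{item} of a root $u$ is an end at $u$, together with all ends in the part of the subtree of $u$ that hangs from it. An item has at most $m/q+1$ ends. At each root, combine consecutive items greedily into groups of $O(m/q)$ ends, all but the last having at least $m/q$. There are $O(q)$ groups. Along the list, the group changes only between two groups of one root, or on the edge from a root to its parent. So it changes $O(q)$ times.

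Declare external the edges from roots to their parents, and all edges outside $S$ that span a gap where the group changes. These are $O(q(D+1))$ edges. Any other edge outside $S$ spans ends of a single group. The region between it and $S$ thus contains only non-external edges of that group.

For each group, fill in these regions on its subtree. This gives a contractible set, and different sets meet only in roots. Thin neighborhoods of these sets, pinched at the roots and including the stubs of their groups, are the pieces. Finally, slide each marked point of an external edge onto a stub.\qed
\end{proof}

\subsection*{Proofs of Section~\ref{sec:lower}}

\begin{proof}[of Lemma~\ref{lem:clean}]
Put $I=AB^2$ and $N=B^{I+1}$. For $0\le i\le I$, divide the stack into blocks of $B^i$ layers, and let $\theta_i$ be their average number of through arcs. Every through arc of a block contains a through arc of each sub-block. Therefore $A\ge\theta_0\ge\dots\ge\theta_I\ge0$, and some $i\ge1$ satisfies $\theta_{i-1}-\theta_i\le B^{-2}$.

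Use the blocks of $B^i$ layers, of which there are at least $B$. At most a fraction $1/B$ of them have a sub-block of $B^{i-1}$ layers with more through arcs than the block itself. In any other block, no returning arc crosses the first or the last sub-block completely. All layers outside these two sub-blocks are then clean. So at most $N/B+2N/B$ layers are not clean.\qed
\end{proof}

\end{document}
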